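\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\derR}{\mathrm{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\spec}[1]{\mathrm{Spec}(#1)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{Completion of motivic sheaves over arithmetic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cisinski showed that $\ell$-adic completion of motivic sheaves does not commute
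with restriction to a regular closed point of a one-dimensional scheme of mixed
characteristic, if the residue field is algebraically closed and the local ring
is not too large. We remove the hypotheses on dimension, regularity and
cardinality. We also treat finitely generated residue fields on all Dedekind
schemes of mixed characteristic. Over flat schemes of finite type over $\ZZ$
and over henselian rings, we construct infinitely many independent obstruction
classes, from $\ZZ_\ell$-extensions and from logarithms of units. Finally, over
a ring of integers, we show that every non-zero $\ell$-adic vanishing cycle is
an obstruction.
\end{abstract}
\maketitle

\section*{Introduction}

For \'etale motives, the $\ell$-adic realization is the derived completion
$M\mapsto M_\ell$. In particular, the completed unit $\ZZ_{\ell,S}$ represents
the continuous $\ell$-adic cohomology of smooth $S$-schemes. Since completion
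is a limit, these spectra have no formal reason to be stable under pullback.
At a point $i\colon s\to S$, the defect is measured by the fiber sequence
\[
E\to i^*(\ZZ_{\ell,S})\to\ZZ_{\ell,s}\, .
\]
Cisinski proved that $E=0$ at the closed points of a variety over a field
\cite[Prop.~1.3]{Cis}. His main theorem \cite[Thm.~3.1]{Cis} says that
$E\neq0$ if $S$ has dimension one and generic characteristic zero, $s$ is a
regular closed point, its residue field is algebraically closed of positive
characteristic, and the cardinality of $\mathcal O_{S,s}$ is at most
$2^{\aleph_0}$. This leaves out $\spec{\ZZ[1/\ell]}$, $\spec{\ZZ_p}$ and all
schemes of finite type over them. The argument is by contradiction, and
Cisinski asks for explicit non-zero cohomology classes with coefficients
in~$E$.

Let $S$ be any noetherian scheme of finite dimension. Let $s$ be a point whose
residue field $k$ has characteristic $p>0$, $p\neq\ell$, and which is a
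specialization of a point $\eta$ of characteristic zero. We prove that
$E\neq0$ under \emph{any one} of the following conditions.
\begin{itemize}
\item[(a)] The extension $k(\mu_{\ell^\infty})/k$ is finite, as happens when
$k$ contains $\overline\FF_p$ (Theorem~\ref{thm:large}).
\item[(b)] The scheme $S$ is Dedekind, and $k$ is finitely generated over an
algebraic extension of $\FF_p$ (Theorem~\ref{thm:small}).
\item[(c)] The residue field of $\eta$ is finitely generated over $\QQ$
(Theorem~\ref{thm:galois}).
\item[(d)] The scheme $S$ lies over the henselization of $\ZZ_{(p)}$
(Theorem~\ref{thm:log}).
\end{itemize}
Case (a) contains Cisinski's theorem, and has a proof independent of his.
Case (c) determines exactly the closed points of a scheme of finite type over
$\ZZ[1/\ell]$ at which $E$ vanishes (Corollary~\ref{cor:finite type}).

In cases (c) and (d) we answer Cisinski's question. In case (c), the space
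$\coh^1(s,E(n))$ has infinite dimension for every $n\leq0$. For example, take
$S=\spec{\ZZ[1/\ell]}$ and an imaginary quadratic field in which
$p=\mathfrak p\bar{\mathfrak p}$ splits. Its $\ZZ_\ell$-extension in which
$\mathfrak p$ splits completely gives a non-zero class in $\coh^1(\FF_p,E)$.
In case (d), the logarithms of principal units span a subspace of infinite
dimension in $\coh^0(s,E(1))$. These logarithms exist over $k[[t]]$ as well, so
the failure over henselian bases has nothing to do with mixed characteristic.
The classes of case (c), on the other hand, do separate number fields from
function fields.

The same classes control arbitrary constructible motives. Let $f\colon X\to B$
be of finite type over a ring of integers, and let $M$ be constructible on $X$.
We show that the map $f^*(\ZZ_{\ell,B})\otimes M\to M_\ell$ is invertible if
$M$ is locally acyclic in the motivic sense, and only if its $\ell$-adic
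realization is locally acyclic (Theorem~\ref{thm:vanishing}).

The method is to take the $\ell$-adic realization of the spectrum
$\ZZ_{\ell,S}$ itself, and to read the elements of its stalks as matrix
coefficients of Galois representations. These stalks are variants of Ayoub's
motivic Hopf algebras \cite{Ay1,Ay3}. The idea of comparing motivic Galois
theory on the generic and special fibers appears in Ayoub's new Weil
cohomologies \cite{Ay2} and in the work of Ancona and Fr\u{a}\c{t}il\u{a}
\cite{AF}. Case (a) also uses the motivic form of the Davenport--Hasse
relation, due to Terasoma \cite{Te} and to Otsubo and Yamazaki \cite{OY}.

Two questions remain open. We do not know whether $E\neq0$ when none of
(a)--(d) holds, and we prove the equivalence of the two acyclicity conditions
only under the conservativity conjecture. Remark~\ref{rem:limits} relates both
questions to independence of $\ell$.

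\section{Stalks of $\ell$-adic spectra}

\begin{paragr}\label{par:conventions}
Schemes are noetherian of finite dimension, and $\ell$ is invertible on them.
The last condition is harmless: smooth pullbacks commute with completion, so
we may always shrink $S$ around $s$. All functors are derived. We write $G_L$
for the absolute Galois group of a field $L$, and we put
\[
\Lambda=\overline\QQ_\ell\, ,\qquad
\QQ_{\ell,X}=\ZZ_{\ell,X}\otimes\QQ\, ,\qquad
A_X=\ZZ_{\ell,X}\otimes_{\ZZ_\ell}\Lambda\, .
\]

We use the categories $\DM(X,R)$ of \'etale motives and their standard
properties \cite{CD16,CD19}. The category $\DM(X,\Lambda)$ is the
ind-completion of its subcategory $\DM_c(X,\Lambda)$ of constructible objects,
and $\DM_c(-,\Lambda)$ commutes with filtered colimits of rings. For an open
immersion $j$ and a closed immersion $i$, the functors $j_*$ and $i^!$ commute
with rationalization and, with rational coefficients, with colimits. There is
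a $\Lambda$-linear symmetric monoidal realization
\[
\rho\colon\DM_c(X,\Lambda)\to\Der^b_c(X,\Lambda)\, .
\]
It commutes with pullbacks, and with the six operations on excellent schemes.
For $N$ in $\DM_c(X,\Lambda)$ and $M$ in $\DM_c(X,\ZZ)$, we have
\begin{equation}\label{eq:represent}
\Hom(N,M_\ell\otimes_{\ZZ_\ell}\Lambda)=\Hom(\rho N,\rho M)\, ;
\end{equation}
see \cite[\S5.4 and \S7.2]{CD16}. In particular, maps $N\to A_X$ are the same
as maps $\rho N\to\Lambda$.

Throughout, $i\colon s\to S$ is a point with residue field $k$, and $\eta$ is a
generization of $s$ with residue field $K$. The fiber $E$ is $\ZZ_\ell$-linear
and zero modulo $\ell$. Hence it is also the fiber of
$i^*\QQ_{\ell,S}\to\QQ_{\ell,s}$. If $s$ is closed, with complement
$j\colon U\to S$, the localization sequence identifies $i_*E$ with the cofiber
of
\[
j_!(\ZZ_U)\otimes\ZZ_{\ell,S}\to j_!(\ZZ_U)_\ell\, .
\]
Thus both assertions of \cite[Thm.~3.1]{Cis} amount to $E\neq0$.
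\end{paragr}

\begin{paragr}\label{par:symbols}
For a geometric point $\bar x$ of $X$ and a constructible motive $M$, put
$\omega^n_x(M)=\coh^n((\rho M)_{\bar x})$. We extend $\omega^n_x$ to
$\DM(X,\Lambda)$ by filtered colimits. We omit $n$ when it is $0$, and we omit
$x$ when $X$ is the spectrum of a field.

Given $\phi\colon\rho M\to\Lambda$ and $v\in\omega^n_x(M)$, let $[M,\phi,v]$ be
the image of $v$ in $\omega^n_x(A_X)$. This symbol is bilinear in $(\phi,v)$,
and for $u\colon M\to M'$ we have
\[
[M,\phi'\circ u,v]=[M',\phi',u(v)]\, .
\]
Since $A_X$ is a filtered colimit of constructible motives, every element of
$\omega^n_x(A_X)$ is a symbol. For the same reason, the symbols $[M,\phi,v]$
vanish for all $v$ in a given subspace if and only if $\phi$ factors through a
map $M\to M'$ of constructible motives which kills that subspace.

The space $\omega_x(A_X)$ is a commutative $\Lambda$-algebra, in which symbols
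multiply by tensor product. It is unchanged when $X$ is replaced by an \'etale
neighbourhood of $\bar x$.

We fix a geometric point $\bar s=\spec{\bar k}$, and a point
$\bar\eta=\spec{\bar K}$ over $\eta$ of the strict henselization of $S$ at
$\bar s$. This gives specialization maps
$\spe\colon\omega^n_s\to\omega^n_\eta$, and ring homomorphisms
\[
\omega(A_k)\longleftarrow\omega_s(A_S)\overset{\spe}{\longrightarrow}
\omega_\eta(A_S)\, .
\]
If $E=0$, the left one is bijective.
\end{paragr}

\begin{paragr}\label{par:germs}
Let $\Omega$ be an algebraically closed field. For a subfield $L$, put
$\Gamma_L=\mathrm{Aut}(\Omega/L)$. The words ``for $L$ large'' mean: for all
finitely generated subfields $L$ containing a suitable one. Let
\[
\cF(\Omega)=\varinjlim_{L}\,\mathrm{Maps}(\Gamma_L,\Lambda)
\]
be the ring of germs of functions, with $L$ running over the finitely generated
subfields. This ring is reduced.

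A constructible motive $N$ over $\Omega$ descends to a finitely generated field
$L$. Then $\Gamma_L$ acts on $\omega(N)$ through $G_L$. For $L$ large, this
action is independent of the model and commutes with any given morphism of
motives. A subquotient of the representation $\omega(N)$ of $\Gamma_L$ is called
a \emph{geometric representation defined over $L$}. We allow ourselves to
enlarge $L$. Geometric representations are stable under sums, tensor products
and duals.

If $L\subset L'$ are finitely generated, then $\Gamma_{L'}$ has open image in
$G_L$. So, for $V$ geometric and $L$ large, the Zariski closure $\GG_V$ of the
image of $\Gamma_L$ in $\mathrm{GL}(V)$ is connected and independent of $L$.
Its ring of regular functions embeds in $\cF(\Omega)$. Matrix coefficients
define ring homomorphisms
\[
\theta\colon\omega_\eta(A_S)\to\cF(\bar K)\, ,\qquad
\theta\colon\omega(A_k)\to\cF(\bar k)\, ,\qquad
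\theta[M,\phi,v](\gamma)=\phi(\gamma v)\, .
\]
\end{paragr}

\begin{paragr}\label{par:weights}
For the rest of this section, $\Omega$ and $K$ have characteristic zero. A
geometric representation defined over $L$ has a finite increasing \emph{weight
filtration}. Its $w$-th graded piece is a subquotient of
$\coh^{w+2m}(Y_\Omega,\Lambda(m))$, for some smooth projective $Y$ over $L$ and
some $m$, and so is pure of weight $w$. This follows from the Chow weight
structure \cite[\S2 and \S6.5]{Bo}. Consequently, an exact sequence of geometric
representations
\[
0\to V'\to V\to V''\to0
\]
splits if $V'$ and $V''$ are pure and the weight of $V''$ is smaller than that
of $V'$.

We shall get extensions which violate this rule from Tate's Euler
characteristic formula \cite[Thm.~I.5.1]{Mi}. Let $F$ be a number field, and let
$V$ be a lisse sheaf on a dense open subscheme $U$ of
$\spec{\mathcal O_F[1/\ell]}$. The formula implies
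\begin{equation}\label{eq:euler}
\dim\coh^1(U,V)\geq[F:\QQ]\dim V-\sum_{v\mid\infty}\dim V^{G_{F_v}}\, .
\end{equation}
For $V=\QQ_\ell(n)$, the right-hand side is $r_2(F)$ if $n$ is even and
$r_1(F)+r_2(F)$ if $n$ is odd.
\end{paragr}

\begin{lemma}\label{lemma:constant}
Let $V$ be a geometric representation defined over $L$. Let $L_1$ be a subfield
which is algebraically closed in $L$, and put $\Delta=\Gamma_{\bar L_1L}$.
\begin{itemize}
\item[(i)] If $\Delta$ acts trivially, then $V$ is defined over a finite
extension of $L_1$.
\item[(ii)] If $V$ has rank one, then $\Delta$ acts through a finite group.
\item[(iii)] Suppose that $V$ is an extension of $V''$ by $V'$, that $\Delta$
acts trivially on both, and that $\Hom(V'',V')$ is pure of weight different from
$-1$ and $-2$. Then $\Delta$ acts trivially on $V$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $L=L_1(Y)$, with $Y$ smooth and geometrically connected. After shrinking
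$Y$, we may view $V$ as a subquotient of the lisse sheaf $\mathcal H^0(\rho N)$,
for a constructible motive $N$ on $Y$. The group $\Delta$ maps onto
$\pi_1(Y_{\bar L_1})$. In case (i), $V$ therefore agrees with the pullback of its
fiber at a closed point, after the corresponding finite extension of $L_1$.

In case (ii), the logarithm of the character by which $\Delta$ acts is a
$G_{L_1}$-invariant element of $\coh^1(Y_{\bar L_1},\Lambda)$. In case (iii),
the action of $\Delta$ is given by an invariant element of
$\coh^1(Y_{\bar L_1},\Lambda)\otimes\Hom(V'',V')$. Both elements vanish, because
the weights of $\coh^1(Y_{\bar L_1},\Lambda)$ lie in $\{1,2\}$.
\end{proof}

\begin{lemma}\label{lemma:hecke}
\begin{itemize}
\item[(i)] A geometric representation which is an extension of $\Lambda$ by
$\Lambda$ is trivial for $L$ large.
\item[(ii)] For $L$ large, a geometric character comes from an algebraic Hecke
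character of a number field. The group of germs of geometric characters embeds
in a product of copies of $\ZZ$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:constant}, in both cases the representation is defined over
a number field $F$. It is pure, hence Hodge--Tate at the places above $\ell$, by
\ref{par:weights} and Faltings' theorem \cite{Fa}. A Hodge--Tate representation
whose Hodge--Tate weights are all zero has finite image on inertia \cite{Sen}.
In case (i), we thus get a homomorphism $G_F\to\Lambda$ which is unramified
above $\ell$. It is zero by class field theory.

A Hodge--Tate character of $G_F$ is locally algebraic, and hence is attached to
an algebraic Hecke character \cite[Ch.~III]{Se}. Its infinity type is a function
$\Hom(\overline\QQ,\Lambda)\to\ZZ$, which is additive in the character and
depends only on the germ. If this function is zero, the character has finite
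order, and its germ is trivial.
\end{proof}

\begin{lemma}\label{lemma:degree one}
Let $P$ be an object of $\DM_c(S,\Lambda)$ with $\omega^n_\eta(P)=0$ for
$n\neq0$. Consider a map $c\colon\rho P[-1]\to\Lambda$ and the corresponding
extension of representations of $G_K$,
\[
0\to\Lambda\to V_c\to\omega_\eta(P)\to0\, .
\]
Assume that the map $\omega_\eta(P)\to\omega^1_\eta(A_S)$ induced by $c$ is
zero. Then there are a constructible motive $M'$ on $S$, a map
$\phi\colon\rho M'\to\Lambda$, and an exact sequence
\[
0\to\omega_\eta(M')\to V\to\omega_\eta(P)\to0
\]
of geometric representations defined over a subfield of $K$, whose pushout along
$\phi$ is $V_c$. In particular, if $K$ is finitely generated, then $V_c$ is
geometric.
\end{lemma}
\begin{proof}
By \ref{par:symbols}, we can write $c=\phi\circ u$, with $u\colon P[-1]\to M'$
and $\omega^1_\eta(u)=0$. Let $M$ be the cofiber of $u$, and put
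$V=\omega_\eta(M)$. The long exact sequence of $M'\to M\to P$ gives the required
short one. The map $\phi$ extends to a map from $\rho M$ to the cofiber of $c$,
inducing the identity of $\rho P$. This identifies the pushout with $V_c$, which
is therefore a quotient of $V\oplus\Lambda$ as a representation of $G_K$.
\end{proof}

\section{Explicit classes}

In this section we construct non-zero elements of $\coh^*(s,E(*))$. They remain
non-zero on every non-empty $k$-scheme of finite type, as one sees by
restricting to a closed point and taking a trace.

\begin{thm}\label{thm:galois}
Assume that $K$ is finitely generated over $\QQ$, and let $n\leq0$.
\begin{itemize}
\item[(i)] If a class $c\in\coh^1(S,\QQ_\ell(n))$ does not vanish at $\eta$, then
its image in $\coh^1(s,i^*\QQ_{\ell,S}(n))$ is not zero.
\item[(ii)] If $k$ has characteristic $p>0$, then $\coh^1(s,E(n))$ has infinite
dimension over $\QQ_\ell$.
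\end{itemize}
\end{thm}
\begin{proof}
Put $P=\Lambda(-n)$, and suppose that the image of $c$ is zero. Then
$\omega_s(P)\to\omega^1_s(A_S)$ is zero. By specialization, so is
$\omega_\eta(P)\to\omega^1_\eta(A_S)$. By Lemma~\ref{lemma:degree one}, the
extension $V_c$ of $\Lambda(-n)$ by $\Lambda$ is geometric. It therefore splits
on an open subgroup of $G_K$, by \ref{par:weights} if $n<0$ and by
Lemma~\ref{lemma:hecke} if $n=0$. Hence $c$ vanishes at $\eta$. This proves (i).

Let $F$ be a totally imaginary number field of degree $2d$ in which $p$ splits
completely. Composita of quadratic fields give such fields with $d$ arbitrarily
large. The scheme $S'=S\otimes\mathcal O_F[1/\mathrm{disc}(F)]$ is \'etale over
$S$, and $s$ lifts to a point $s'$ of $S'$ with the same residue field. By
flatness, $\eta$ lifts to a generization $\eta'$ of $s'$.

By \eqref{eq:euler}, the space $\coh^1(\mathcal O_F[1/\ell],\QQ_\ell(n))$ has
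dimension at least $d$. It injects into $\coh^1(\eta',\QQ_\ell(n))$, because the
Galois group of $\eta'$ has open image in $G_F$. By (i) for $S'$, it injects into
$\coh^1(s,i^*\QQ_{\ell,S}(n))$. Its map to $\coh^1(s,\QQ_\ell(n))$ factors
through $\coh^1(\FF_p,\QQ_\ell(n))$, which has dimension at most one. So a
subspace of dimension at least $d-1$ lifts to $\coh^1(s,E(n))$.
\end{proof}

The example of the introduction is the case $n=0$, $d=1$ of this construction,
where $\coh^1(\mathcal O_F[1/\ell],\QQ_\ell)$ has dimension two.

\begin{cor}\label{cor:finite type}
Let $S$ be of finite type over $\ZZ[1/\ell]$, and let $s$ be a closed point of
residue characteristic $p$. The map $i^*(\ZZ_{\ell,S})\to\ZZ_{\ell,s}$ is
invertible if and only if $p$ is nilpotent in $\mathcal O_{S,s}$.
\end{cor}
\begin{proof}
If $p$ is nilpotent, then $S_{\mathrm{red}}$ is of finite type over $\FF_p$ near
$s$, and \cite[Prop.~1.3]{Cis} applies. Otherwise $s$ has a generization of
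characteristic zero, and Theorem~\ref{thm:galois} applies.
\end{proof}

\begin{paragr}\label{par:log}
We now allow any characteristics. Let $(R,\mathfrak m)$ be a henselian local
ring. Let $S\to\spec R$ be a morphism which sends $s$ to the closed point and
$\eta$ to some other point.

An element $u\in1+\mathfrak m$ defines a map $\ZZ\to\ZZ(1)[1]$ over $R$. Its
fiber is the Kummer motive $N_u$, an extension of $\ZZ$ by $\ZZ(1)$. Over
$R/\mathfrak m$, the equality $u=1$ gives a section $\sigma_u\colon\ZZ\to N_u$.
The realization of $N_u$ is lisse and $R$ is henselian, so the induced splitting
of the realization extends uniquely to $\spec R$. The associated retraction
defines a map $\phi_u\colon N_u\to\ZZ_{\ell,S}(1)$ over $S$. By construction,
the composite
\[
\ZZ\xrightarrow{\ \sigma_u\ }i^*N_u\xrightarrow{\ i^*\phi_u\ }
i^*\ZZ_{\ell,S}(1)
\]
becomes zero in $\coh^0(s,\ZZ_\ell(1))$. As $\coh^{-1}(s,\ZZ_\ell(1))=0$, it
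comes from a unique class
\[
\log(u)\in\coh^0(s,E(1))\, .
\]
\end{paragr}

\begin{thm}\label{thm:log}
In the situation of \ref{par:log}, let $u_1,\dots,u_m\in1+\mathfrak m$ have
multiplicatively independent images in $K^\times$. Then
$\log(u_1),\dots,\log(u_m)$ are linearly independent over $\QQ_\ell$. The space
$\coh^0(s,E(1))$ has infinite dimension.
\end{thm}
\begin{proof}
Fix a generator $e$ of $\ZZ_\ell(-1)$. Evaluating $\log(u)$ on $e$ gives the
element $[N_u(-1),\phi_u,\sigma_u(e)]$ of $\omega_s(A_S)$. Its image under
$\theta\circ\spe$ is the germ of $\varepsilon^{-1}\kappa_u$. Here $\varepsilon$
is the cyclotomic character, and $\kappa_u$ is a cocycle representing the Kummer
class of $u$, up to a universal sign. So a linear relation between the
$\log(u_a)$ gives the same relation between the Kummer classes of the $u_a$ in
$\coh^1(L,\QQ_\ell(1))$, for some finitely generated field $L$. The group
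$L^\times$ is the product of a finite group and a free abelian group. Hence
$L^\times\otimes\QQ_\ell$ injects into $\coh^1(L,\QQ_\ell(1))$, and the relation
is trivial.

It remains to see that the image of $1+\mathfrak m$ in $K^\times$ has infinite
rank. If $K$ has characteristic zero and $k$ has characteristic $p$, it contains
$1+p\ZZ$. If the characteristics are equal, choose $t\in\mathfrak m$ with
non-zero image in $K$. This image is transcendental over the prime field, since
it is not a unit in the image of $R$. We can then use $1+t\ZZ[t]$.
\end{proof}

\section{Residue fields with many roots of unity}

This section treats case (a) of the introduction. The obstruction is that motives
over $\overline\FF_p$ have infinitely divisible characters, whereas by
Lemma~\ref{lemma:hecke} motives in characteristic zero have none.

\begin{thm}\label{thm:large}
Let $S$ be a noetherian scheme of finite dimension. Let $s$ be a point of
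characteristic $p>0$, $p\neq\ell$, which is a specialization of a point of
characteristic zero. If the extension $k(\mu_{\ell^\infty})/k$ is finite, then
$i^*(\ZZ_{\ell,S})\to\ZZ_{\ell,s}$ is not invertible.
\end{thm}

\begin{lemma}\label{lemma:specialize}
Let $b\in\omega_s(A_S)$ have image $\bar b$ in $\omega(A_k)$. If
$\theta(\spe b)=0$, then $\theta(\bar b)=0$.
\end{lemma}
\begin{proof}
Write $b=[M,\phi,v]$. We may assume that $S$ is affine. Then $M$ comes from a
scheme $S_0$ of finite type over $\ZZ[1/\ell]$. Let $s_0$ and $\eta_0$ be the
images of $s$ and $\eta$, with residue fields $k_0$ and $L$. By hypothesis,
$\phi(\gamma\spe v)=0$ for $\gamma$ in an open subgroup of $G_L$.

Let $\eta'$ be the image of $\bar\eta$ in the strict henselization of $S_0$ at
$s_0$, and let $\eta''$ be its image in the henselization. The fiber of the
strict henselization over $\eta_0$ is noetherian of dimension zero, hence finite.
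So the stabilizer of $\eta'$ in $G_{k_0}$ is open. The absolute Galois group
$\Delta\subset G_L$ of $\eta''$ maps onto this stabilizer, and
$\spe\colon\omega_s(M)\to\omega_\eta(M)$ is $\Delta$-equivariant. Since $\phi$
commutes with $\spe$, we get $\phi(gv)=0$ for $g$ in an open subgroup of
$G_{k_0}$.
\end{proof}

\begin{paragr}\label{par:gauss}
We work over $\overline\FF_p$ and write $\pi$ for all structural maps. Local
systems with finite monodromy are regarded as Artin motives with coefficients in
$\Lambda$. Let $\cL_\psi$ be the Artin--Schreier sheaf of a non-trivial character
$\psi$ of $\FF_p$. Let $\cL_\chi$ be the Kummer sheaf of a character $\chi$ of
finite order of the tame fundamental group of $\GG_m$. Using
$\pi\colon\GG_m\to\spec{\overline\FF_p}$, put
\[
\cG(\chi)=\pi_!(\cL_\chi\otimes\cL_\psi)[1]\, .
\]
Its realization is a line in degree $0$. If the order of $\chi$ divides $q-1$,
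then $\cG(\chi)$ is defined over $\FF_q$, and the geometric Frobenius acts by
$-g(\chi)$, where $g(\chi)$ is the corresponding Gauss sum
\cite[Sommes trig., \S4]{SGA}.

Call a map of motives a \emph{$\rho$-equivalence} if its realization is
invertible. Pulling back along the finite universal homeomorphism $y\mapsto y^p$
gives a $\rho$-equivalence $\cG(\chi)\to\cG(\chi^p)$. We also need a weak form of
the motivic Davenport--Hasse relation \cite{Te,OY}, whose proof we recall.
\end{paragr}

\begin{lemma}\label{lemma:DH}
Let $r\neq p$ be an odd prime. There is a constructible motive $C$ over
$\overline\FF_p$ such that, for every $\chi$, there is a $\rho$-equivalence
\[
\cG(\chi)\otimes C\to\bigotimes_{\xi^r=\chi}\cG(\xi)\, .
\]
\end{lemma}
\begin{proof}
The projection formula for $y\mapsto y^r$ gives
\[
H:=\pi_!\big(\cL_\chi(y)\otimes\cL_\psi(y^r)\big)\cong
\bigoplus_{\xi^r=\chi}\cG(\xi)[-1]\, .
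\]
The elementary symmetric functions define the quotient map
$e\colon\GG_m^r\to\mathbf A^{r-1}\times\GG_m$ by the symmetric group. By Newton's
formula, $\sum_a y_a^r=re_r+Q(e_1,\dots,e_{r-1})$ for some polynomial $Q$. Put
$\mathcal K=\cL_\chi(e_r)\otimes\cL_\psi(re_r+Q)$. The K\"unneth formula gives
$\pi_!e^*\mathcal K\cong H^{\otimes r}$. After rescaling $e_r$, it also gives
\[
\pi_!\mathcal K[r]\cong\cG(\chi)\otimes C\, ,\qquad
C=\pi_!\cL_\psi(Q)[r-1]\, .
\]
On realizations, the pullback map $\pi_!\mathcal K\to H^{\otimes r}$ is the
inclusion of the invariants of the symmetric group. (The descent action on
$e^*\mathcal K$ is the permutation action, since both are trivial at a point of
the diagonal.) The realization of $H$ has dimension $r$ and sits in degree $1$.
So the invariants form the line of alternating tensors. This line projects
isomorphically onto the realization of the summand
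$\bigotimes_\xi(\cG(\xi)[-1])$, for any ordering of the $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The hypothesis means that the image of $G_k$ in $G_{\FF_p}=\widehat\ZZ$ has
trivial $\ell$-component. Let $N$ be a constructible motive over
$\overline\FF_p$ whose realization is a line in degree $0$, and choose a model
over a finite field. The Galois character of this model becomes trivial over a
finite separable extension $k'$ of $k$. Choose an isomorphism
$\phi\colon\rho N_{k'}\to\Lambda$ and a vector $v$ with $\phi(v)=1$, and put
\[
x(N)=[N_{k'},\phi,v]\in\omega(A_{k'})=\omega(A_k)\, .
\]
This element does not depend on the choices. It is multiplicative in $N$ and
invariant under $\rho$-equivalences. Hence it is a unit, with inverse
$x(N^\vee)$. The germ $\theta(x(N))$ is the Galois character of $N$.

Let $r$ be a prime factor of $p^2+p+1$. Then $r$ is odd, and $p$ has odd order
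modulo every power of $r$. Choose characters $\chi_m$ of order $r^m$ with
$\chi_{m+1}^r=\chi_m$. The closed subgroup of $\ZZ_r^\times$ generated by $p$ is
open, so it contains $1+r^m\ZZ_r$ for all large $m$. For these $m$, every $r$-th
root of $\chi_m$ has the form $\chi_{m+1}^{p^a}$. By \ref{par:gauss} and
Lemma~\ref{lemma:DH},
\[
x(\cG(\chi_{m+1}^{\pm1}))^r=x(\cG(\chi_m^{\pm1}))\,x(C)\, .
\]
So the units $y_m=x(\cG(\chi_m))/x(\cG(\chi_m^{-1}))$ satisfy $y_{m+1}^r=y_m$ for
all large $m$.

Suppose that $E=0$. We may then regard the $y_m$ as units of $\omega_s(A_S)$.
Each germ $\theta(\spe y_m)$ is an invertible regular function on some connected
group $\GG_V$, with value $1$ at the identity. By Rosenlicht's theorem
\cite{Ro}, such a function is a character of $\GG_V$. So $\theta(\spe y_m)$ is a
geometric character. Fix a large $m$. This character is divisible by every power
of $r$, and is therefore trivial by Lemma~\ref{lemma:hecke}.
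Lemma~\ref{lemma:specialize}, applied to $y_m-1$, shows that $\theta(y_m)=1$ in
$\cF(\bar k)$.

Let $f$ be the order of $p$ modulo $r^m$, and form the Gauss sums over
$\FF_{p^f}$. We have just shown that
\[
g(\chi_m)/g(\chi_m^{-1})=g(\chi_m)^2/p^f
\]
is a root of unity. Thus $g(\chi_m)^{r^m}$ has $p$-adic valuation $r^mf/2$, which
is not an integer because $r$ and $f$ are odd. But $g(\chi_m)^{r^m}$ lies in
$\QQ(\mu_{r^m})$, a field unramified at $p$. This is a contradiction.
\end{proof}

\section{Finitely generated residue fields}

When $k$ is finite, the units $x(N)$ of the previous section are no longer
available. Moreover, if $K$ is not finitely generated, the classes of
Theorem~\ref{thm:galois} may vanish. We shall nevertheless prove the following
result, with no restriction on the size of $K$.

\begin{thm}\label{thm:small}
Let $S$ be a connected Dedekind scheme whose function field $K$ has
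characteristic zero. Let $s$ be a closed point whose residue field is finitely
generated over an algebraic extension of $\FF_p$, with $p\neq\ell$. Then
$i^*(\ZZ_{\ell,S})\to\ZZ_{\ell,s}$ is not invertible.
\end{thm}

\begin{paragr}
We keep these hypotheses throughout the section. By Theorem~\ref{thm:large}, we
may and do assume that $k(\mu_{\ell^\infty})/k$ is infinite. The scheme $S$ is
excellent. We write $j$ for the inclusion of $S\smallsetminus\{s\}$, and
$I\subset D\subset G_K$ for the inertia and decomposition groups determined by
$\bar\eta$.
\end{paragr}

\begin{lemma}\label{lemma:countable}
If $L$ is a finite field or a countable algebraically closed field, then
$\omega(A_L)$ has countable dimension.
\end{lemma}
\begin{proof}
The shifts and twists of the motives of smooth $L$-varieties form a countable set
of compact generators of $\DM(L,\Lambda)$. The spaces of maps between them have
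countable dimension, because motivic cohomology groups over a countable field are
countable. The spaces of maps from them to $A_L$ have finite dimension. The usual
cell attachment procedure thus builds $A_L$ in countably many steps, each of
which uses countably many generators.
\end{proof}

\begin{lemma}\label{lemma:residue}
The reduced ring $\omega(A_k)_{\mathrm{red}}$ has countable dimension, and $G_k$
acts trivially on it.
\end{lemma}
\begin{proof}
Consider the homomorphism $\beta\colon\omega(A_k)\to\omega(A_{\bar k})$. It sends
$[N,\phi,v]$ to $[N_{\bar k},\lambda,v]$, where $\lambda$ is the $G_k$-invariant
linear form that $\phi$ induces on $\omega(N)$.

\emph{The kernel of $\beta$ consists of nilpotent elements.} If
$[N_{\bar k},\lambda,v]=0$, then $\lambda$ factors through a map $N\to N'$ which
kills $v$ and is defined over a finite extension $k'$ of $k$. Replacing $N$ by
the fiber of this map, we may assume that $\lambda=0$. Then $\phi$ comes from
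$\coh^0(k',\tau^{\leq-1}(\rho N)^\vee)$. Since $k'$ has finite cohomological
dimension, some tensor power of $\phi$ is zero.

\emph{The image of $\beta$ is the image of $\omega(A_{\FF_p})$.} Descend $N$ to a
finitely generated subfield $k_1$ such that $k$ is a constant field extension of
$k_1$. The group $\mathrm{Gal}(k/k_1)$ is procyclic with finite $\ell$-component.
So the image of $G_k$ in $\mathrm{GL}(\omega N)$ is open in that of $G_{k_1}$.
After a finite extension of $k_1$, the form $\lambda$ is thus
$G_{k_1}$-invariant. We prove that such a symbol $[N_{\bar k},\lambda,v]$ comes
from $\omega(A_{\FF_p})$, by induction on the transcendence degree of $k_1$. If
$k_1$ is finite, it has cohomological dimension one, so $\lambda$ lifts to a map
$\rho N\to\Lambda$. As $\omega(A_{k_1})=\omega(A_{\FF_p})$, we are done.

Otherwise, after a finite extension, $k_1$ is the function field of a smooth
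affine geometrically connected curve $Y$ over a subfield $k_2$. We may assume
that $N$ extends to a constructible motive $\mathcal N$ on $Y$ with lisse
realization, and that $Y$ has a rational point $y$. Let $N'$ be the image of
$\mathcal N$ under the left adjoint of pullback along
$Y_{\bar k}\to\spec{\bar k}$. The generic point and the point $y$ give maps
\[
N_{\bar k}\to N'\leftarrow(y^*\mathcal N)_{\bar k}\, .
\]
Since $Y_{\bar k}$ has cohomological dimension one, the map
\[
\omega(N')^\vee=\coh^0(Y_{\bar k},(\rho\mathcal N)^\vee)\to
\coh^0(Y_{\bar k},\mathcal H^0(\rho\mathcal N)^\vee)
\]
is surjective. So $\lambda$ is the restriction of a form $\lambda'$ on
$\omega(N')$. The images of $\omega(N)$ and $\omega(y^*\mathcal N)$ in
$\omega(N')$ coincide, since the annihilator of each is the kernel of this
surjection. It follows that
\[
[N_{\bar k},\lambda,v]=[(y^*\mathcal N)_{\bar k},\lambda_y,v_y]
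\]
for some $v_y$, where $\lambda_y$ is the restriction of $\lambda'$. The form
$\lambda_y$ is the value at $y$ of the section of
$\mathcal H^0(\rho\mathcal N)^\vee$ over $Y$ defined by $\lambda$. It is
therefore $G_{k_2}$-invariant, and the induction hypothesis applies.

These two facts show that $\omega(A_{\FF_p})\to\omega(A_k)_{\mathrm{red}}$ is
surjective, and countability follows from Lemma~\ref{lemma:countable}. Finally, a
constructible motive $N$ over $\FF_p$ has a Frobenius endomorphism $\mathrm{Fr}$,
which acts on $\omega(N)$ as a topological generator of $G_{\FF_p}$; see
\cite[\S2]{Ka}. For an invariant form $\lambda$, we get
\[
[N_{\bar k},\lambda,\mathrm{Fr}\,v]=[N_{\bar k},\lambda\circ\mathrm{Fr},v]
=[N_{\bar k},\lambda,v]\, .
\]
By continuity, the same holds with any element of $G_{\FF_p}$ in place of
$\mathrm{Fr}$ on the left. So $G_k$ acts trivially on
$\omega(A_k)_{\mathrm{red}}$.
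\end{proof}

\begin{lemma}\label{lemma:integral}
If $E=0$, then the ring $\omega_\eta(A_S)$ is integral over
$\spe(\omega_s(A_S))$.
\end{lemma}
\begin{proof}
The map $i^*\ZZ_{\ell,S}\otimes i^!\ZZ\to i^!\ZZ_{\ell,S}$ is invertible modulo
$\ell$, and its target is $\ell$-complete. Its source is $\ell$-complete too,
because $E=0$ and $i^!\ZZ=\ZZ(-1)[-2]$ by absolute purity. So it is invertible.
By localization, we get
\[
i^*A_S\otimes i^*j_*\Lambda\cong i^*j_*j^*A_S\, .
\]
If $t$ is a generator of $\coh^1(I,\Lambda)$, this means that
\[
\omega^n_s(j_*j^*A_S)=\omega^n_s(A_S)\oplus t\cdot\omega_s^{n-1}(A_S)\, .
\]
On the other hand, passing to the colimit from constructible motives gives exact
sequences
\[
0\to\omega^{n-1}_\eta(A_S)_I(-1)\to\omega^n_s(j_*j^*A_S)\to
\omega^n_\eta(A_S)^I\to0\, .
\]
Put $T=\omega_\eta(A_S)$. The case $n=0$ shows that $\spe(\omega_s(A_S))=T^I$.
The case $n=1$ shows that the composite $\omega_s(A_S)\to T^I\to T_I$ is
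injective. Hence $T^I\to T_I$ is injective.

Since $k(\mu_{\ell^\infty})/k$ is infinite, Grothendieck's monodromy theorem
\cite[Appendix]{ST} shows that $T$ is a union of finite-dimensional
quasi-unipotent representations of $I$. The semisimple parts of the elements of
$I$ define an action on $T$ by ring automorphisms, with finite orbits. So $T$ is
integral over the fixed ring $T^u$ of this action. This ring is the direct
summand of $T$ on which $I$ is locally unipotent. Let $\partial$ be the logarithm
of monodromy on $T^u$. The injectivity of $T^I\to T_I$ says that
$\ker\partial\cap\operatorname{im}\partial=0$. As $\partial$ is locally
nilpotent, it is zero. Thus $T^u=T^I$.
\end{proof}

\begin{prop}\label{prop:weight zero}
Assume that $E=0$. There is a countable algebraically closed subfield $K_1$ of
$\bar K$ with the following property. For every constructible $M$ on $S$ and
every $\phi\colon\rho M\to\Lambda$, the form $\phi$ on $\omega_\eta(M)$ factors
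through a geometric quotient $W$ which is pure of weight zero, and on which
$\Gamma_{K_1L}$ acts trivially for $L$ large.
\end{prop}
\begin{proof}
The ring $\mathcal R=\theta(\spe(\omega_s(A_S)))$ is reduced, so it is a quotient
of $\omega(A_k)_{\mathrm{red}}$. By Lemma~\ref{lemma:residue}, it is spanned by
matrix coefficients of countably many motives. Choose $K_1$ so that the generic
fibers of these motives descend to it.

Let $\Delta$ be either $\Gamma_{K_1L}$ or $D\cap\Gamma_L$. For $a\in\mathcal R$
and $L$ large, we have
\begin{equation}\label{eq:invariance}
a(\gamma\delta)=a(\gamma)\qquad(\gamma\in\Gamma_L,\ \delta\in\Delta)\, .
\end{equation}
For the first group, this follows from the choice of $K_1$. For the second, write
$a=\theta(\spe[M',\phi',v'])$. By Lemma~\ref{lemma:residue}, the symbols
$[M',\phi',\delta v']$ and $[M',\phi',v']$ give the same germ for each
$\delta\in D$. They therefore give the same function on $\GG_{\omega_\eta(M')}$,
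which proves \eqref{eq:invariance}.

Put $V=\omega_\eta(M)$, and let $W$ be the quotient of $V$ by the largest
$\GG_V$-stable subspace of $\ker\phi$. Let $v$ run through a basis of $V$. By
Lemma~\ref{lemma:integral}, for $L$ large, each function
$\gamma\mapsto\phi(\gamma v)$ on $\Gamma_L$ satisfies a monic equation whose
coefficients obey \eqref{eq:invariance}. For fixed $\gamma$, the function
$\delta\mapsto\phi(\gamma\delta v)$ therefore takes finitely many values on
$\Delta$. So it is constant on the identity component of the Zariski closure of
the image of $\Delta$. This component then acts trivially on $W$. In other words,
$\Delta$ acts on $W$ through a finite group. Enlarging $L$, we obtain the
assertion on $\Gamma_{K_1L}$.

Consider the determinant of a non-zero graded piece of the weight filtration of
$W$. By Lemma~\ref{lemma:hecke}, it comes from an algebraic Hecke character of a
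number field. We may assume that this character is unramified at the prime
$\mathfrak p$ determined by $\bar s$. It has finite order on $D\cap\Gamma_L$, and
the image of this group in $G_{\FF_p}$ has non-trivial $\ell$-component. So its
value on the Frobenius at $\mathfrak p$ is a root of unity. An algebraic Hecke
character has the same weight at all unramified primes, so this weight is zero.
Hence $W$ is pure of weight zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that $E=0$. Put $K_0=K\cap\overline\QQ$, and let $\Pi$ be the fundamental
group of the integral closure of $\ZZ[1/\ell]$ in $K_0$. Since $S$ is normal,
there is a map $\pi_1(S)\to\Pi$. The composite $G_K\to\Pi$ is surjective. Put
$H(n)=\coh^1(\Pi,\QQ_\ell(n))$.

Let $n\neq0$ and $c\in H(n)$. The restriction of $c$ to $s$ comes from
$\coh^1(k\cap\overline\FF_p,\QQ_\ell(n))$. This is the cohomology of a procyclic
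group acting by a non-trivial character, so it is zero. As $E=0$, the image of
$c$ in $\coh^1(s,i^*\QQ_{\ell,S}(n))$ is zero too, and
Lemma~\ref{lemma:degree one} applies with $P=\Lambda(-n)$. Combining it with
Proposition~\ref{prop:weight zero}, we obtain an exact sequence of geometric
representations
\begin{equation}\label{eq:extension}
0\to W\to V\to\Lambda(-n)\to0\, ,
\end{equation}
with $W$ as in that proposition. On an open subgroup of $G_K$, the extension
$V_c$ is a pushout of this sequence.

\emph{The field $K_0$ has infinite degree over $\QQ$.} For $n=-1$, the sequence
\eqref{eq:extension} splits by \ref{par:weights}. So $H(-1)=0$. By
\eqref{eq:euler}, this is impossible for a number field.

\emph{The space $H(3)$ has finite dimension.} Take $n=3$ in
\eqref{eq:extension}. Enlarge $L$ so that $\Gamma_{K_1L}$ acts trivially on $W$,
and so that $L$ and $K_1$ are linearly disjoint over a common subfield $L_1$. The
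groups $\Gamma_{K_1L}$ and $\Gamma_{\bar L_1L}$ then have the same image in
$G_L$. Since $W(3)$ has weight $-6$, Lemma~\ref{lemma:constant} shows that $V$ is
defined over a subfield of $K_1$. By Lemma~\ref{lemma:countable}, its matrix
coefficients lie in a subspace of $\cF(\bar K)$ of countable dimension which does
not depend on $c$.

Now let $Z$ be the space of continuous cocycles $z\colon\Pi\to\QQ_\ell(3)$. If
$z$ represents $c$, then $\varepsilon^{-3}z$ is a matrix coefficient of $V_c$. The
germ of this function at the identity of $G_K$ determines $z$, since restriction
to an open subgroup is injective on $\coh^1$ and $\varepsilon$ has infinite order
on $G_K$. So $Z$ has countable dimension over $\QQ_\ell$. But $Z$ is a Banach
space for the supremum norm. By Baire's theorem, it has finite dimension.

\emph{The space $H(3)$ has infinite dimension.} Let $F\subset K_0$ be a number
field, and let $c\in\coh^1(\mathcal O_F[1/\ell],\QQ_\ell(3))$. By the theorem of
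Soul\'e and Dwyer--Friedlander \cite{So,DF}, this group is spanned over
$\QQ_\ell$ by classes from motivic cohomology. So the extension defined by $c$ is
the realization of an object $M$ of $\DM_c(\mathcal O_F[1/\ell],\Lambda)$.

If $c$ dies in $H(3)$, there is a retraction $\phi\colon\rho M_S\to\Lambda$. By
Proposition~\ref{prop:weight zero}, it factors through a geometric quotient of
weight zero. The subrepresentation $\Lambda$ must map isomorphically onto this
quotient. So the extension splits on an open subgroup of $G_F$, and $c=0$. By
\eqref{eq:euler}, it follows that $\dim H(3)\geq r_1(F)+r_2(F)$. This number is
unbounded, because $K_0$ has infinite degree.

The last two assertions contradict each other.
\end{proof}

\section{Completion and vanishing cycles}

Let $F$ be a number field, $B$ a dense open subscheme of
$\spec{\mathcal O_F[1/\ell]}$, and $f\colon X\to B$ a separated morphism of finite
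type. For a closed point $s$ of $B$, we write $i$ for both $s\to B$ and
$X_s\to X$.

\begin{thm}\label{thm:vanishing}
For $M$ in $\DM_c(X,\ZZ)$, consider the following conditions.
\begin{itemize}
\item[(i)] For every closed point $s$ of $B$ and every $P$ in $\DM(B,\QQ)$, the
map $f_s^*i^!P\otimes i^*M\to i^!(f^*P\otimes M)$ is invertible.
\item[(ii)] The map $f^*(\ZZ_{\ell,B})\otimes M\to M_\ell$ is invertible.
\item[(iii)] Over every closed point of $B$, the complex of vanishing cycles
$\derR\Phi(\rho M)$ is zero.
\end{itemize}
Then \textup{(i)} implies \textup{(ii)}, and \textup{(ii)} implies \textup{(iii)}.
If the $\ell$-adic realization is conservative on $\DM_c(X_s,\QQ)$ for all $s$,
the three conditions are equivalent.
\end{thm}

\begin{paragr}
Let $I\subset G_F$ be an inertia group at $s$, and let $\bar x$ be a geometric
point of $X_s$. For $Q$ in $\Der^b_c(B,\Lambda)$, the stalk at $\bar x$ of
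$i^!(f^*Q\otimes\rho M)$ is the fiber of the composite
\[
Q_{\bar s}\otimes(\rho M)_{\bar x}\to
\derR\Gamma(I,Q_{\bar\eta})\otimes(\rho M)_{\bar x}\to
\derR\Gamma(I,Q_{\bar\eta}\otimes\derR\Psi(\rho M)_{\bar x})\, .
\]
This gives a cofiber sequence, natural in $Q$:
\begin{equation}\label{eq:vanishing}
(i^!Q)_{\bar s}\otimes(\rho M)_{\bar x}\to i^!(f^*Q\otimes\rho M)_{\bar x}\to
\derR\Gamma(I,Q_{\bar\eta}\otimes\derR\Phi(\rho M)_{\bar x})[-1]\, .
\end{equation}
\end{paragr}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
It is enough to test (i) on constructible $P$. So the last assertion follows from
the two implications and \eqref{eq:vanishing}.

\emph{Condition \textup{(i)} implies \textup{(ii)}.} Let $C(M)$ be the cofiber of
the map in (ii). It is $\QQ$-linear and exact in $M$, so the functor $C$ extends
to $\DM_c(X,\QQ)$. If $g\colon Y\to X$ is proper and $Y$ is smooth over $B$, then
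$C(g_*\ZZ(n))=0$, by the projection formula and because $g_*$ and smooth pullbacks
commute with completion. The objects $g_*\QQ(n)$, with $Y$ proper over $X_F$ and
smooth over $F$, generate $\DM_c(X_F,\QQ)$ \cite[Cor.~4.4.3]{CD19}. Spreading out,
we see that $C(M)$ is always supported on finitely many closed fibers. It remains
to show that $i^!C(M)=0$ for each $s$.

Consider the maps
\[
f_s^*i^!\ZZ_{\ell,B}\otimes i^*M\to i^!(f^*\ZZ_{\ell,B}\otimes M)\to
i^!(M_\ell)\, .
\]
By absolute purity, $i^!\ZZ_{\ell,B}=\ZZ_{\ell,s}(-1)[-2]$. By
\cite[Prop.~1.3]{Cis}, we have $f_s^*\ZZ_{\ell,s}\otimes N\cong N_\ell$ for every
constructible $N$ on $X_s$. So the composite is the completion of
$f_s^*i^!\ZZ\otimes i^*M\to i^!M$. The cofiber of the latter map is constructible
and, by (i), rationally zero. It is therefore killed by a non-zero integer, and
the composite is invertible after tensoring with $\QQ$. The same holds for the
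first map by (i), and hence for the second. Thus $i^!C(M)=0$.

\emph{Condition \textup{(ii)} implies \textup{(iii)}.} Suppose that (ii) holds and
that $\Phi=\derR^q\Phi(\rho M)_{\bar x}$ is not zero, for some $q$ and some
$\bar x$ over a closed point of $X_s$. The action of $I$ on $\Phi$ is
quasi-unipotent, so $\Phi$ has a non-zero subrepresentation with finite image.
Since $I$ is a closed subgroup of $G_F$, there is an irreducible representation
$\tau$ of $G_F$ with finite image such that
\[
(\tau(1)\otimes\Phi)^I\neq0\, .
\]
If $F$ is totally real and all complex conjugations act trivially on
$\tau^\vee(-1)$, we twist $\tau$ by the character of an imaginary quadratic field
unramified at the residue characteristic of $s$. This does not change the action
of $I$. Shrink $B$ around $s$ so that $\tau$ is unramified on
$U=B\smallsetminus\{s\}$, and let $j\colon U\to B$ be the inclusion. By
\eqref{eq:euler}, we have $\coh^1(U,\tau^\vee(-1))\neq0$.

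Regard $\tau$ as an Artin motive on $U$, and put $P=j_*(\tau(1))$. This motive is
constructible, and $i^!P=0$. The dual of $\rho P$ is $j_!\tau^\vee(-1)$. Frobenius
has no eigenvalue $1$ on $\coh^*(I,\tau^\vee(-1))$, so
\[
\Hom(\rho P[-1],\Lambda)=\coh^1(B,j_!\tau^\vee(-1))=\coh^1(U,\tau^\vee(-1))\, .
\]
Let $c$ be a non-zero element of this group. It has two properties.

First, $c$ vanishes on the henselization of $B$ at $s$, where $j_!\tau^\vee(-1)$
has no cohomology. Second, the induced map $\tau(1)\to\omega^1_\eta(A_B)$ is
injective. Otherwise it would be zero, as $\tau$ is irreducible. The non-split
extension $V_c$ of $\tau(1)$ by $\Lambda$ would then be geometric by
Lemma~\ref{lemma:degree one}, contrary to \ref{par:weights}.

Now consider the maps
\[
i^!(f^*P[-1]\otimes M)\to i^!(f^*A_B\otimes M)\to
(i^!M)_\ell\otimes_{\ZZ_\ell}\Lambda\, .
\]
Under \eqref{eq:represent}, their composite corresponds to
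$i^!(f^*c\otimes\rho M)$. This can be computed over the henselization, so it is
zero. The second map is invertible by (ii), and so the first map is zero. Its
source is compact. We can therefore factor $c$ as $P[-1]\to P'\to A_B$, with $P'$
constructible, in such a way that
\[
i^!(f^*P[-1]\otimes M)\to i^!(f^*P'\otimes M)
\]
is zero. For $Q=\rho P[-1]$, the second map of \eqref{eq:vanishing} is invertible,
since $i^!P=0$. By naturality, the map
\[
\derR\Gamma(I,\tau(1)[-1]\otimes\derR\Phi(\rho M)_{\bar x})\to
\derR\Gamma(I,(\rho P')_{\bar\eta}\otimes\derR\Phi(\rho M)_{\bar x})
\]
is zero. As $I$ has $\ell$-cohomological dimension one, the cohomology of the
source in degree $q+1$ maps onto $(\tau(1)\otimes\Phi)^I$. So this non-zero space
maps to zero in $\omega^1_\eta(P')\otimes\Phi$. But
$\tau(1)\to\omega^1_\eta(P')$ is injective, by the second property of $c$. This is
a contradiction.
\end{proof}

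\begin{cor}
\begin{itemize}
\item[(i)] If $M$ is constructible on $B$ and $\ZZ_{\ell,B}\otimes M\to M_\ell$ is
invertible, then $\rho M$ is lisse.
\item[(ii)] Let $X$ be semistable over $B$, or the normalization of $B$ in a
finite extension of $F$. Then $f^*(\ZZ_{\ell,B})\to\ZZ_{\ell,X}$ is invertible if
and only if $f$ is smooth.
\end{itemize}
\end{cor}
\begin{proof}
A constructible complex on $B$ with no vanishing cycles is lisse. In (ii), at a
point where $f$ is not smooth, we have $\derR^1\Phi(\Lambda)\neq0$ in the first
case and $\derR^0\Phi(\Lambda)\neq0$ in the second.
\end{proof}

\begin{rem}\label{rem:limits}
Let $s\in S$ have characteristic $p$, let $\eta$ have characteristic zero, and let
$\ell'\neq p$ be a prime. The $\ell'$-adic stalk of the ring spectrum
$\QQ_{\ell,S}$ at $\bar\eta$ is not zero. Indeed, suppose that the unit factors as
$\QQ\to M\to\QQ_{\ell,S}$, with $M$ constructible. The first map is split
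injective on $\ell$-adic stalks. By comparison with Betti cohomology, it is
non-zero on $\ell'$-adic stalks at $\bar\eta$. Since specialization is a ring
homomorphism, the $\ell'$-adic stalk of $\QQ_{\ell,S}$ at $\bar s$ is not zero
either. Consequently, any $N$ in $\DM_c(k,\QQ)$ with $N\otimes i^*\QQ_{\ell,S}=0$
has zero $\ell'$-adic realization.

If $N$ has zero $\ell$-adic realization, then $N\otimes\QQ_{\ell,s}=0$. So a
single example of mixed characteristic with $E=0$ would show that, over $\FF_p$,
the vanishing of the $\ell$-adic realization of a constructible motive implies the
vanishing of its $\ell'$-adic realization. The implication from (iii) to (ii) in
Theorem~\ref{thm:vanishing}, applied to $X=s$, would have the same consequence. We
know no proof of this consequence of the conservativity conjecture.
\end{rem}

\end{document}
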